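\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amssymb, latexsym}
\renewcommand{\baselinestretch}{1.15}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large\bf A short proof of Hardy's inequality for monotone functions on partially ordered measure spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\narrower\noindent\small \textbf{Abstract.} We give a short proof of the theorem of Arcozzi, Barza, Garcia-Domingo and Soria on weighted Hardy inequalities for monotone functions, in its full generality. For $p>1$, their condition says that $\Vert Sf-f\Vert_p\le q\Vert Sf\Vert_p$ for decreasing characteristic functions, with some $q<1$. We show that the same $q$ works for general decreasing functions, and the triangle inequality does the rest. The resulting constant is best possible.\par}

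\bigskip

\section{Introduction}

Ari\~no and Muckenhoupt \cite{AM} found the weights for which the Hardy operator is bounded on the decreasing functions in a weighted $L^p$ space on $\mathbb R_+$ (see \cite{Sa}, \cite{Ne}, \cite{St} and \cite{CS} for other approaches, and \cite{BGE}, \cite{Ga} for sequences). Arcozzi, Barza, Garcia-Domingo and Soria \cite{ABGS} extended this result, for every $p>0$, to partially ordered measure spaces, and so settled the problem on trees and on $\mathbb R^n_+$. Like the short one-dimensional proofs in \cite{CS} and \cite{BGE}, their argument for $p>1$ starts by expanding the $p$-th power of an integral along its domain. An abstract ordered set has no calculus, so this requires a separate lemma on integration by parts.

Our purpose is to prove their main theorem \cite[Theorem 2.2]{ABGS} with no such lemma. We differentiate with respect to the \emph{height} of the function, which is a real variable whatever the underlying space may be. The ordinary chain rule then suffices, and it gives the optimal constant.

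\medskip

The setting is that of \cite{ABGS}, of which we list only the hypotheses that we need. Let $X$ be a measurable space with a partial order $\le$, and with a measure $\mu_x$ attached to each point $x$. We assume:

\begin{enumerate}
\item The set $X_x=\{u\in X:u\le x\}$ is measurable and totally ordered.
\item $\mu_x(X_x)=1$.
\item Whenever $u\le x$, the measures $\mu_x$ and $\mu_x(X_u)\,\mu_u$ agree on $X_u$.
\end{enumerate}

\noindent The associated Hardy operator is
$$
Sf(x)=\int_{X_x}f\,d\mu_x.
$$
Three models to keep in mind are:

\begin{itemize}
\item $\mathbb R_+=(0,\infty)$, where $Sf(x)$ is the mean of $f$ over $(0,x]$;
\item a rooted tree, where $Sf(x)$ is the mean over the path from the root to $x$;
\item $\mathbb R^n_+$, where $S$ averages in one of the variables and leaves the others fixed.
\end{itemize}

Functions are measurable and non-negative, ``decreasing'' means non-increasing, and a set is decreasing when its characteristic function is. Clearly $f\le Sf$ if $f$ is decreasing. The only other fact that we need about $S$ is that the mean of a decreasing function cannot go up when the initial segment is made longer:

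\begin{lemma}\label{mean}
If the function $f$ and the set $D$ are decreasing, and $u\in D\cap X_x$, then
$$
S(f\chi_D)(x)\le S\chi_D(x)\,Sf(u).
$$
\end{lemma}

\noindent{\bf Proof:} The set $D\cap X_x$ contains $X_u$, and $\int_{X_u}f\,d\mu_x=\mu_x(X_u)Sf(u)$. Its remaining points lie above $u$, so $f\le f(u)\le Sf(u)$ there. Adding the two parts, we get $\int_{D\cap X_x}f\,d\mu_x\le\mu_x(D\cap X_x)Sf(u)$. $\hfill\Box$\bigbreak

\section{The weighted Hardy inequality}

As in \cite{ABGS}, the cone of functions may be defined by a second order $\prec$, while $S$ is still defined by $\le$. We assume that the $\prec$-decreasing sets are measurable, and that:

\begin{enumerate}
\item $x\le y$ implies $x\prec y$.
\item $S$ maps $\prec$-decreasing functions to $\prec$-decreasing functions.
\end{enumerate}

\noindent Given a measure $\nu$ on $X$, we write $\Vert f\Vert_p^p=\int_Xf^p\,d\nu$, and $L^p_\prec(d\nu)$ stands for the cone of $\prec$-decreasing functions with $\Vert f\Vert_p<\infty$.

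\begin{remark}{\rm By the first condition, Lemma~\ref{mean} applies to $\prec$-decreasing functions and sets. When $\prec$ coincides with $\le$, the second condition is the case $D=X$ of the lemma.}
\end{remark}

\begin{theorem}\label{main}
Let $\nu$ be a measure on $X$ and $0<p<\infty$. The operator $S:L^p_\prec(d\nu)\to L^p(d\nu)$ is bounded if and only if, for some $C>0$ and all $\prec$-decreasing sets $D$,
\begin{equation}\label{cond}
\int_{X\setminus D}\mu_x(D\cap X_x)^p\,d\nu(x)\le C\nu(D).
\end{equation}
In that case its norm is at most $(1+C)^{1/p}$ if $p\le1$, and at most $1/(1-q)$ if $p>1$, where $q=\big(C/(1+C)\big)^{1/p}$.
\end{theorem}

\noindent{\bf Proof:} Since $S\chi_D(x)=\mu_x(D\cap X_x)$, which equals $1$ on $D$, condition (\ref{cond}) can be written as
\begin{equation}\label{test}
\Vert S\chi_D\Vert_p^p\le(1+C)\,\nu(D).
\end{equation}
It is therefore necessary.

Assume now (\ref{test}), and let $f\in L^p_\prec(d\nu)$ and $F=Sf$. By monotone convergence, it is enough to treat the truncations $\min(f,n)\chi_{\{f>1/n\}}$. Thus we may suppose that $f\le n\chi_D$, with $D$ $\prec$-decreasing and $\nu(D)<\infty$, so that $\Vert F\Vert_p<\infty$ by (\ref{test}). Fix $x$ with $F(x)>0$, and put
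$$
m(t)=S\chi_{\{f>t\}}(x),\qquad I(t)=\int_t^\infty m(r)\,dr=S\big((f-t)\chi_{\{f>t\}}\big)(x).
$$
Then $I$ is Lipschitz, $I'=-m$ a.e., $I(0)=F(x)$ and $I(n)=0$.

\medskip

Let $p>1$, and consider the $\prec$-decreasing sets
$$
D_{s,t}=\{f>t\}\cap\{F>t+s\},\qquad s,t>0.
$$
If $m(t)>0$, Lemma~\ref{mean} says that $F\ge t+I(t)/m(t)$ on $\{f>t\}\cap X_x$. Hence $S\chi_{D_{s,t}}(x)=m(t)$ for all $s<I(t)/m(t)$, and the chain rule gives
\begin{align*}
F(x)^p=p\int_0^\infty m(t)I(t)^{p-1}\,dt
&=p(p-1)\int_{\{m>0\}}\int_0^{I(t)/m(t)}m(t)^p\,s^{p-2}\,ds\,dt\\
&\le p(p-1)\int_0^\infty\!\!\int_0^\infty\big(S\chi_{D_{s,t}}(x)\big)^p\,s^{p-2}\,ds\,dt.
\end{align*}
We integrate in $x$,\footnote{Tonelli's theorem applies for every $\nu$. We integrate over $\{F>0\}$, which is $\sigma$-finite because $\Vert F\Vert_p<\infty$. Also, $S\chi_{D_{s,t}}(x)$ is measurable in $(x,s,t)$, being the supremum of $S\chi_{D_{s',t'}}(x)$ over the rationals $s'>s$, $t'>t$. The same goes for $S\chi_{\{f>t\}}(x)$.} and use (\ref{test}) and $f\le F$:
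\begin{align*}
\frac{\Vert F\Vert_p^p}{1+C}&\le p(p-1)\int_0^\infty\!\!\int_0^\infty\nu(D_{s,t})\,s^{p-2}\,ds\,dt\\
&=\int_X\int_0^{f(x)}p\,(F(x)-t)^{p-1}\,dt\,d\nu(x)=\Vert F\Vert_p^p-\Vert F-f\Vert_p^p.
\end{align*}
In other words,
\begin{equation}\label{contr}
\Vert F-f\Vert_p\le q\Vert F\Vert_p,
\end{equation}
and the triangle inequality yields $(1-q)\Vert F\Vert_p\le\Vert f\Vert_p$.

\medskip

If $p\le1$, we use instead the primitive $J(t)=\int_0^tm(r)\,dr$. Since $m$ decreases, $J(t)>0$ and $J(t)\ge t\,m(t)$ for $t>0$. Thus
$$
F(x)^p=p\int_0^\infty m(t)J(t)^{p-1}\,dt\le p\int_0^\infty\big(S\chi_{\{f>t\}}(x)\big)^p\,t^{p-1}\,dt.
$$
Integrating in $x$ and using (\ref{test}), we obtain $\Vert F\Vert_p^p\le(1+C)\Vert f\Vert_p^p$. $\hfill\Box$\bigbreak

\begin{remark}{\rm\

\begin{itemize}
\item For $p>1$, the proof in \cite{ABGS} first establishes an integration by parts inequality on totally ordered measure spaces, by a reduction to the exponent $2$ and a symmetry argument on the product space. It applies this to $f\,d\mu_x$, changes the measure, decomposes $fF^{p-1}$ into level sets, and ends with H\"older's inequality. The proofs for sequences in \cite{BGE} and \cite{Ga} have the same pattern, with a ``power rule'' as the first step.

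We owe to \cite{ABGS} the idea of testing on sets built from both $f$ and $Sf$. Absorbing $\Vert Sf\Vert_p$ at the end is classical (see \cite[Chapter IX]{HLP}). What is different here is the expansion of $F^p$ in the height $t$, which removes the integration by parts and leads to (\ref{contr}).

\item For $p\le1$ the argument is essentially the one in \cite{ABGS}. We have only replaced the embedding quoted there from \cite{Sa} by its usual one-line proof.

\item For $f=\chi_D$ with $\nu(D)<\infty$, inequality (\ref{contr}) is exactly (\ref{cond}), so nothing is lost in passing from sets to functions. It matters that $Sf-f$ is compared with $Sf$ and not with $f$. Indeed, Boza and Soria \cite{BS} proved $\Vert Sf-f\Vert_p^p\le C\Vert f\Vert_p^p$ on $\mathbb R_+$, with the constant of (\ref{cond}), for $p\ge2$ and under a further hypothesis on the weight, and they observed that it fails in general.
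\end{itemize}}
\end{remark}

We next check that neither bound in Theorem~\ref{main} can be improved. For $p\le1$ this is clear from (\ref{test}). For $p>1$ and any $C>0$, take $X=\{0,\dots,N\}$, with both orders equal to the usual one, and a number $R>1/q$. Let $\mu$ be the measure with $\mu(X_k)=R^k$, and set
$$
\mu_k=R^{-k}\mu,\qquad \nu(\{k\})=(qR)^{kp},\qquad f(k)=(qR)^{-k}.
$$
Condition (\ref{cond}) holds, since for $D=X_j$ its left-hand side is
$$
\sum_{k=j+1}^NR^{(j-k)p}(qR)^{kp}\le(qR)^{jp}\frac{q^p}{1-q^p}=C\nu(\{j\}).
$$
The function $f$ is decreasing and $f(k)^p\nu(\{k\})=1$. From $\mu(\{j\})\ge(1-1/R)R^j$ we get $Sf(k)\ge(1-1/R)(1+q+\dots+q^k)f(k)$, and hence
$$
\frac{\Vert Sf\Vert_p^p}{\Vert f\Vert_p^p}\ge\frac{(1-1/R)^p}{N+1}\sum_{k=0}^N(1+q+\dots+q^k)^p\longrightarrow\frac1{(1-q)^p}\qquad(N,R\to\infty).
$$

\begin{remark}{\rm Thus, for $p>1$, $1/(1-q)$ is the best bound that depends only on $p$ and $C$. It does not exceed $p(1+C)$, because $1-q^p\le p(1-q)$. A particular space may admit a smaller bound: for weights on $\mathbb R_+$ the norm is at most $1+C$ (see \cite{BGE}, \cite{Ga}).}
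\end{remark}

\section{The class $B_p(\mathbb R^n_+)$}

For completeness, we deduce the multidimensional result \cite[Theorem 3.1]{ABGS}, by the iteration argument of that paper. Let $x\prec y$ mean that $x_j\le y_j$ for all $j$. Given a weight $w$ on $\mathbb R^n_+$, write $L^p_{\rm dec}(w)=L^p_\prec(w\,dx)$. Let $S_j$ be the one-dimensional Hardy operator in the variable $x_j$, and
$$
Hf(x)=S_1\cdots S_nf(x)=\frac1{x_1\cdots x_n}\int_0^{x_1}\!\!\cdots\int_0^{x_n}f(y)\,dy_n\cdots dy_1.
$$

\begin{theorem}
For $0<p<\infty$, these statements are equivalent:
\begin{enumerate}
\item[(a)] $H:L^p_{\rm dec}(w)\to L^p(w)$ is bounded.
\item[(b)] $w\in B_p(\mathbb R^n_+)$; that is, for some $C>0$ and all $\prec$-decreasing sets $D$,
$$
\int_{\mathbb R^n_+\setminus D}(H\chi_D)^p\,w\,dx\le C\int_Dw\,dx.
$$
\item[(c)] $S_j:L^p_{\rm dec}(w)\to L^p(w)$ is bounded for $j=1,\dots,n$.
\end{enumerate}
\end{theorem}

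\noindent{\bf Proof:} Testing (a) on $\chi_D$ gives (b).

The operators $S_j$ commute, preserve the $\prec$-decreasing functions, and satisfy $f\le S_jf$ on them. Hence $S_j\chi_D\le H\chi_D$, and (b) gives (\ref{cond}) for each $S_j$. So (c) follows from Theorem~\ref{main}, applied as follows: $y\le x$ means that $y_j\le x_j$ and the other coordinates agree; $\mu_x$ is length on the line containing $X_x$, divided by $x_j$; and the $\sigma$-algebra is generated by the segments $X_x$ and the $\prec$-decreasing sets, all of which are Lebesgue measurable.

Finally, (c) implies (a) by composition. $\hfill\Box$\bigbreak

\end{document}
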